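\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\gb}{\bar g}
\newcommand{\p}{\partial}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfH}{\mathsf H}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\J}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
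\newcommand{\cF}{\mathcal F}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Gromov--Witten invariants from bundles of large rank]{Gromov--Witten invariants and Virasoro Constraints from bundles of large rank on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve over $\C$ of genus at least two, and let $M_{r,d}$ be the moduli space of stable bundles on $C$ of coprime rank $r$ and degree $d$.
We show that every descendent Gromov--Witten invariant of $C$ is a limit, as $r\to\infty$, of explicit combinations of tautological intersection numbers on the spaces $M_{r,d}$.
This includes the descendents of the identity and of the odd classes.
The degree of a stable map is Fourier dual to the degree of a bundle.
Under this correspondence the sheaf-theoretic Virasoro constraints converge to the Virasoro constraints of Gromov--Witten theory.
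As a consequence, the $\lambda_p$ and $\lambda_{p-1}$ Hodge integrals on $\overline{\mathcal M}_{p,n}$ are limits of cumulants of tautological classes on $M_{r,d}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve over $\C$ of genus $g\geqslant 2$.
For coprime integers $r>0$ and $d$, let $M_{r,d}$ denote the moduli space of stable bundles on $C$ of rank $r$ and degree $d$.
The integrals of tautological classes over $M_{r,d}$ were predicted by Witten \cite{Wit92} and computed in \cite{JK98}, \cite{Mei05} and \cite{TW09}.
The fundamental classes of these spaces are instances of Joyce's invariants \cite{Joy21, Bu23}, which are the building blocks of the wall-crossing formula for Quot schemes in \cite{Ras26}.
The integrals satisfy a system of universal relations, the sheaf-theoretic Virasoro constraints.
These were proved for $M_{r,d}$ in \cite{BLM24} and for Quot schemes in \cite{Ras26}.

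The Gromov--Witten theory of $C$ counts stable maps from curves of arbitrary genus to $C$.
It also satisfies Virasoro constraints, conjectured in \cite{EHX97} and proved by Okounkov and Pandharipande \cite{OP06b}.
It is natural to ask whether the two systems of constraints on a given variety come from a relation between the two theories.
For toric threefolds, stable pairs provide such a relation in the stationary sector \cite{MOOP22}.
In other dimensions \cite{BLM24} points out formal similarities between the two systems.
The operators look rather different even for a curve: those of Gromov--Witten theory involve harmonic numbers and a dilaton shift, and neither appears for sheaves.

In this article we answer the question for curves of genus at least two.
The whole Gromov--Witten theory of $C$ is a large rank limit of the intersection theory of $M_{r,d}$, and the limit takes one system of constraints to the other.

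We now state the results.
Let $\omega\in H^2(C)$ be the class of a point and let $\ii=\sqrt{-1}$.
Let $Z_m(\bt)$ be the generating series of the disconnected degree $m$ Gromov--Witten invariants of $C$, where
$$\bt=\sum_{k\geqslant0}\bigl(t_k\,\tau_k(1)+\tau_k(\gamma_k)+s_k\,\tau_k(\omega)\bigr)$$
and $\gamma_k$ is a general odd class.
On the sheaf side, a polynomial $f\in H^\bullet(C)[x]$ defines a descendent $\sfp(f)\in H^\bullet(M_{r,d})[u]$.
It is obtained by evaluating $f$ on the Chern roots of the normalized universal bundle, all shifted by a parameter $u$, then adding the results and integrating over $C$.
Put
$$\phi_k(x)=\frac{x^k}{k!}\Bigl(1+\frac xr\Bigr)^{k+1},\qquad
\J f(x)=\int_{-r}^0\frac{f(x)-f(y)}{x-y}\,dy,\qquad H_k=\sum_{j=1}^k\frac1j,$$
and write $\p^{-1}f$ for a primitive of $f$.
The correspondence is the linear substitution
\begin{align*}
\Phi_r(\tau_k(\omega))&=\sfp(\phi_{k+1}\,\omega),\\
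\Phi_r(\tau_k(\gamma))&=\sqrt{2\pi\ii}\;\sfp(\p^{-1}\phi_k\,\gamma)\qquad\text{for }\gamma\in H^1(C),\\
\Phi_r(\tau_k(1))&=2\pi\ii\;\sfp(\p^{-1}\phi_k)+(2g-2)\,\sfp\bigl((H_k\phi_k+\J\phi_k)\,\omega\bigr).
\end{align*}
For $m\geqslant 0$ we form the series of intersection numbers
\begin{equation}\label{eq intro integral}
I^m_{r,d}(\bt)=e^{-Q_r(\bt)}\res_{u=\frac mr-\frac r2}\ \int_{M_{r,d}}
\frac{\exp\bigl(-\pi\ii\,\sfp(x^2)+\Phi_r(\bt)\bigr)}{ru-m+\frac{r^2}2-\sum_kt_k\,\sfp(\phi_k\omega)}\,.
\end{equation}
Here $Q_r$ is the polynomial of degree two given by \eqref{eq Q} and \eqref{eq special source}.
Limits of power series are taken coefficient by coefficient.

\begin{theorem*}[Theorem \ref{theorem correspondence}]
Let $c_d=(-1)^d-e^{\pi\ii d/r}$. For every $m\geqslant0$, as $r$ tends to infinity through the odd primes,
$$r^{(2g-2)m}\ \frac{\sum_{d=1}^{r-1}c_d\,I^m_{r,d}(\bt)}{\sum_{d=1}^{r-1}c_d\,I^0_{r,d}(0)}\ =\ Z_m(\bt)+O(1/r)\,.$$
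\end{theorem*}

The sum over $d$ is a discrete Fourier transform, which isolates the degree $m$ of the stable maps.
For $m=0$ no sum is needed, and a single sequence of moduli spaces produces Hodge integrals in every genus.

\begin{corollary*}[Corollary \ref{corollary hodge}]
Let $n\geqslant3$, and let $r\to\infty$ with $d$ any integer coprime to $r$. At $\bt=0$ we have
\begin{align*}
\p_{s_{k_1}}\p_{t_{k_2}}\cdots\p_{t_{k_n}}\log I^0_{r,d}&\ \longrightarrow\ \sum_{p\geqslant0}(-1)^p\int_{\overline{\mathcal M}_{p,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,\lambda_p\,,\\
\p_{t_{k_1}}\p_{t_{k_2}}\cdots\p_{t_{k_n}}\log I^0_{r,d}&\ \longrightarrow\ (2g-2)\sum_{p\geqslant1}(-1)^p\int_{\overline{\mathcal M}_{p,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,\lambda_{p-1}\,.
\end{align*}
At most one term of each sum is nonzero.
\end{corollary*}

The proof compares the two systems of Virasoro constraints.
In the leading term of Witten's formula, the Chern roots fill the interval $[-r,0]$ with unit spacing.
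We subtract the continuous approximation to this distribution.
The sheaf-theoretic operators then acquire boundary terms at $0$ and $-r$, which we compute exactly in every rank (Proposition \ref{proposition finite constraints}).
As $r\to\infty$ the two ends of the interval decouple, and each end carries one copy of the Gromov--Witten operators (Lemma \ref{lemma limit operators}).
This gives a more general statement, Theorem \ref{theorem two ends}, whose limit is a product of two Gromov--Witten series.

The case with descendents of $\omega$ only is close to known results.
Gross and Taylor \cite{GT93} found that the large rank expansion of two-dimensional Yang--Mills theory counts branched covers; see also \cite{CMR97}.
Rigorous estimates for such expansions appear in \cite{GLM12}, \cite{Lem22} and \cite{Mag22}, and branched covers are related to stationary Gromov--Witten invariants in \cite{OP06a}.
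Potentials with harmonic numbers occur in the matrix model for $\mathbb P^1$ of \cite{EY94}.
The idea that descendents of the identity act by a change of the coordinate $x$ appears in \cite{Nek09}.
Our contribution is the realization of all descendents, in all degrees, by tautological classes on $M_{r,d}$, together with the comparison of the constraints.

We use the results of \cite{OP06a, OP06b} and do not reprove them.
The argument needs $g\geqslant2$ for convergence.
We do not obtain a correspondence for $g\leqslant1$ or in higher dimension.

Section \ref{section objects} defines the two generating series and recalls the results of Okounkov and Pandharipande.
Section \ref{section computing} writes the integrals on $M_{r,d}$ as sums over dominant weights and bounds their tails.
Section \ref{section virasoro} puts the two systems of constraints in a common form.
Section \ref{section limit} takes the limit.

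\section{Required Objects}\label{section objects}

We write $\gb=g-1$. Cohomology has complex coefficients.
For a polynomial $f$ we set
$$\nabla f(x,y)=\frac{f(x)-f(y)}{x-y},\qquad \J f(x)=\int_{-r}^0\nabla f(x,y)\,dy,\qquad [f]=f(0)-f(-r)\,.$$

We use formal power series in even and odd variables.
Odd variables anticommute with odd cohomology classes.

\begin{definition}
A source is a triple $(T,\Sigma,S)$ of even formal power series which vanish when all formal variables are zero, with coefficients in $\C[x]$, $H^1(C)[x]$ and $\C[x]$ respectively.
Given a source, we put
$$z=x-T\qquad\text{and}\qquad G=S+\frac1{2z'}\int_C\Sigma^2\,,$$
where a prime denotes the derivative in $x$.
\end{definition}

Both $1/z'$ and the inverse function $z^{-1}$ are formal series with polynomial coefficients.
For a formal function of the source, $\p^T_f$ and $\p^S_f$ denote the derivatives with respect to $T$ and $S$ in the direction $f$.
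If $F(x,y)=\sum_a f_a(x)g_a(y)$, we write $\p^{S,S}_F=\sum_a\p^S_{f_a}\p^S_{g_a}$.

Let $\mathcal E$ be a universal bundle on $C\times M_{r,d}$, let $q$ be the projection to $M_{r,d}$, and let $a=q_*(\omega\,c_1(\mathcal E))$.
Let $\ch^u_k$ be the $k$-th component of $\ch(\mathcal E)\,e^{u-a/r}$, where $u$ is counted as a class of degree two.
It does not depend on the choice of $\mathcal E$.
Define a linear map
$$\sfp:H^\bullet(C)[x]\to H^\bullet(M_{r,d})[u],\qquad \sfp(\gamma x^k)=k!\;q_*(\gamma\,\ch^u_k)\,.$$
Then $\sfp(x\omega)=ru$, and $\sfp(\gamma)=0$ for $\gamma\in H^0(C)\oplus H^1(C)$.
For a source, set
\begin{align}
\Xi&=\sfp\Bigl(-2\pi\ii\,\p^{-1}z+\sqrt{2\pi\ii}\;\p^{-1}\Sigma+(S+2\gb\,\J T)\,\omega\Bigr),\notag\\
Q&=\int_{-r}^0Gz'\,dx-\frac{\gb}2\int_{-r}^0\!\int_{-r}^0\bigl((\nabla z)^2-1\bigr)\,dx\,dy\,.\label{eq Q}
\end{align}
Since $Gz'=Sz'+\frac12\int_C\Sigma^2$, the function $Q$ is a polynomial of degree two in the source.

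\begin{definition}\label{definition integrals}
For $m\geqslant0$ define
$$I^m_{r,d}(T,\Sigma,S)=e^{-Q}\res_{u=\frac mr-\frac r2}\ \int_{M_{r,d}}\frac{e^{\Xi}}{\sfp(z\omega)-m+r^2/2}\,.$$
\end{definition}

The integrand is first expanded in the formal variables.
Each coefficient of the integral is then $e^{-2\pi\ii ud}$ times a rational function of $u$, so the residue makes sense.
The series \eqref{eq intro integral} is the value of $I^m_{r,d}$ at the source
\begin{equation}\label{eq special source}
T=\sum_kt_k\phi_k,\qquad \Sigma=\sum_k\gamma_k\phi_k,\qquad S=\sum_k\bigl(s_k\phi_{k+1}+2\gb H_kt_k\phi_k\bigr).
\end{equation}
Here $\gamma_k$ is a combination of a basis of $H^1(C)$ with independent odd variables as coefficients.

We turn to Gromov--Witten theory.
Let
$$Z_m(\bt)=\sum_{n\geqslant0}\frac1{n!}\langle\bt,\dots,\bt\rangle^\bullet_m$$
be the series of disconnected degree $m$ invariants of $C$, with $n$ insertions in the $n$-th term.
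Contracted components are allowed, and the genus is determined by the dimension constraint.
For a partition $\lambda$, let $\dim\lambda$ be the dimension of the corresponding representation of the symmetric group.
Define a linear functional $\bp_\lambda$ on $\C[x]$ by
$$\bp_\lambda(x^k)=\sum_{j\geqslant1}\Bigl(\bigl(\lambda_j-j+\tfrac12\bigr)^k-\bigl(-j+\tfrac12\bigr)^k\Bigr)+(1-2^{-k})\zeta(-k)\,.$$
Let $(l)_{k+1}=l(l+1)\cdots(l+k)$, and let $(l)'_{k+1}$ be the derivative of this polynomial in $l$.
Put $\tilde t_l=t_l-\delta_{l,1}$.
Derivatives with a negative index are zero.

\begin{theorem}[Okounkov--Pandharipande \cite{OP06a, OP06b}]\label{theorem OP}\hfill
\begin{enumerate}
\item When all $t_k$ and $\gamma_k$ vanish,
$$Z_m=\sum_{|\lambda|=m}\Bigl(\frac{\dim\lambda}{m!}\Bigr)^{-2\gb}\exp\Bigl(\sum_ks_k\,\frac{\bp_\lambda(x^{k+1})}{(k+1)!}\Bigr).$$
\item When all $\gamma_k$ vanish, $Z_m$ is annihilated, for every $k\geqslant-1$, by
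\begin{align*}
L^{\rm GW}_k={}&\sum_{l\geqslant0}\Bigl((l)_{k+1}\tilde t_l\,\p_{t_{k+l}}+(l+1)_{k+1}s_l\,\p_{s_{k+l}}-2\gb\,(l)'_{k+1}\tilde t_l\,\p_{s_{k+l-1}}\Bigr)\\
&-\gb\sum_{\substack{a+b=k\\a,b\geqslant1}}a!\,b!\,\p_{s_{a-1}}\p_{s_{b-1}}+\delta_{k,-1}\,t_0s_0-\delta_{k,0}\,\gb\,t_0^2\,.
\end{align*}
\item Let $\epsilon$ be the product of an odd parameter and a class in $H^1(C)$, and let $\p^\epsilon_{\gamma_l}$ be the derivative with respect to $\gamma_l$ in the direction $\epsilon$. For every $k\geqslant-1$, the series $Z_m$ is annihilated by
$$\sum_{l\geqslant0}\Bigl((l)_{k+1}\tilde t_l\,\p^\epsilon_{\gamma_{k+l}}+(l+1)_{k+1}\Bigl(\int_C\epsilon\gamma_l\Bigr)\p_{s_{k+l}}\Bigr)+\delta_{k,-1}\,t_0\int_C\epsilon\gamma_0\,.$$
\end{enumerate}
\end{theorem}

The operators in (3) are the odd operators $D^i_k$ and $\bar D^i_k$ of \cite{OP06b}, written without a basis.

We regard $Z_m$ as a function of a source.
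Let $\sfH$ be the linear operator $\sfH x^k=H_kx^k$, with $H_0=0$.
Every source can be written uniquely as
\begin{equation}\label{eq GW source}
T=\sum_kt_k\frac{x^k}{k!},\qquad\Sigma=\sum_k\gamma_k\frac{x^k}{k!},\qquad
S=c+\sum_ks_k\frac{x^{k+1}}{(k+1)!}+2\gb\,\sfH T\,.
\end{equation}
We define
$$\hZ_m(T,\Sigma,S)=e^{ct_0}Z_m(\bt)\,.$$

\section{Computing the integrals on $M_{r,d}$}\label{section computing}

For a source and a tuple $\mathbf x=(x_1,\dots,x_r)$, put
\begin{equation}\label{eq w}
w(\mathbf x)=\prod_{j<k}(x_j-x_k)^{-2\gb}\ \prod_{j}z'(x_j)^{\gb}\exp\bigl(G(x_j)+2\gb\,\J T(x_j)\bigr).
\end{equation}
We use Witten's formula \cite[Section 5]{Wit92} in the following form.
It is proved as an iterated residue in \cite{JK98}, and as a sum over weights in \cite{Mei05} and \cite[Section 5]{TW09}.

\begin{theorem}[Witten's formula]\label{theorem Witten}
There is a constant $\kappa_r\neq0$, depending only on $r$ and $g$, such that
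$$\int_{M_{r,d}}e^\Xi=(-1)^{(r-1)d}\,\kappa_r\sum_{n_1,\dots,n_{r-1}\geqslant0}\frac{e^{-2\pi\ii d\,z(x_1)}\,w(\mathbf x)}{\sum_j1/z'(x_j)}\,.$$
Here $\mathbf x$ is the unique formal solution of
$$z(x_j)-z(x_{j+1})=1+n_j,\qquad x_1+\dots+x_r=ru\,.$$
The identity holds for each coefficient for which the sum converges absolutely.
\end{theorem}

We explain how this form is read off from the references, which treat bundles with fixed determinant.
There the integral is a sum over the dominant weights $(n_j)$ of $\mathrm{SL}_r$.
To compute a term, one replaces the universal bundle by a sum of line bundles with first Chern classes $x_j+\psi_j+d_j\omega$, where $\sum d_j=d$ and $\psi_j\in H^1(C)\otimes H^1(\Jac C)$.
One integrates over the tuples of line bundles with fixed product.
One then divides by $\prod_{j<k}(x_j-x_k)^{2\gb}$ and by the Hessian determinant of $\sum_j\p^{-1}z(x_j)$ on the hyperplane $\sum x_j=ru$.
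This determinant is a constant multiple of $\prod_jz'(x_j)\cdot\sum_j1/z'(x_j)$.

The product of the fixed determinant space with $\Jac C$ is an \'etale cover of $M_{r,d}$ of degree $r^{2g}$.
Passing to $M_{r,d}$ therefore replaces the integral over tuples with fixed product by the integral over $(\Jac C)^r$.
The theta class of the $j$-th factor is $-\frac12\int_C\psi_j^2$.
Completing the square, this factor contributes
$$\int_{\Jac C}\exp\Bigl(-\pi\ii\,z'\!\int_C\psi_j^2+\sqrt{2\pi\ii}\int_C\Sigma\,\psi_j\Bigr)=(2\pi\ii\,z')^g\exp\Bigl(\frac1{2z'}\int_C\Sigma^2\Bigr),$$
where $z'$ and $\Sigma$ are evaluated at $x_j$.
Finally $e^{-2\pi\ii\sum d_jz(x_j)}=e^{-2\pi\ii d\,z(x_1)}$, because the differences of the $z(x_j)$ are integers.

Fix $m\geqslant0$. Let $\Lambda_m$ be the set of $\ell\in\mathbb R^r$ such that
$$n_j:=\ell_j-\ell_{j+1}-1\in\Z_{\geqslant0}\qquad\text{and}\qquad\sum_j\ell_j=m-\frac{r^2}2\,.$$
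The dimension of the representation with highest weight $(n_j)$ is
$$D(\ell)=\prod_{j<k}\frac{\ell_j-\ell_k}{k-j}\,.$$
We call $\ell$ \emph{$N$-small} if $n_j\leqslant N$ for all $j$, and $n_j=0$ for $N<j<r-N$.
The next lemma follows the method of \cite{GLM12}.

\begin{lemma}\label{lemma tail}
For every $A>0$ there is an $N$ such that, for all large $r$,
$$\sum_{\ell\text{ not $N$-small}}\Bigl(r+\sum_jn_j\Bigr)^AD(\ell)^{-2}\leqslant\frac1r\,.$$
\end{lemma}

\begin{proof}
For $a<b$, the ratio $(\ell_a-\ell_b)/(b-a)$ is the arithmetic mean of $1+n_a,\dots,1+n_{b-1}$.
Comparing with the geometric mean gives
$$D(\ell)\geqslant\prod_j(1+n_j)^{e_j},\qquad e_j=\sum_{a\leqslant j<b}\frac1{b-a}\,.$$
We have $e_j=e_{r-j}$ and $e_j\geqslant j\sum_{b>j}1/(b-1)\geqslant j\log(r/j)$.
Put $\bar\jmath=\min(j,r-j)$.
The function $j\log(r/j)$ is concave, so for $r\geqslant8$
$$e_j\geqslant\bar\jmath\,\log(r/\bar\jmath)\geqslant\max(\log r,\ \bar\jmath\log2)\geqslant 2\,.$$

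We draw three conclusions. First, since $\zeta(e)\leqslant1+3\cdot2^{-e}$ for $e\geqslant2$, the sum
$\sum_\ell D(\ell)^{-1}\leqslant\prod_j\zeta(e_j)$
is bounded independently of $r$.
Second,
$$r+\sum_jn_j\leqslant r\prod_j(1+n_j)\leqslant r\,D(\ell)^{1/\log r}.$$
Third, if $\ell$ is not $N$-small, then either some $n_j>N$, or $n_j\geqslant1$ for some $j$ with $\bar\jmath>N$.
For large $r$ these cases give $D(\ell)\geqslant N^{\log r}$ and $D(\ell)\geqslant(r/N)^{N\log2}$ respectively.
In both cases $D(\ell)\geqslant r^{\log N}$ for large $r$.

When $\log r\geqslant2A$, the sum in the lemma is therefore at most
$$r^{A-\frac12\log N}\sum_\ell D(\ell)^{-1}.$$
It suffices to take $\log N>2A+2$.
\end{proof}

For $\ell\in\Lambda_m$ define
$$\cW_\ell(T,\Sigma,S)=e^{-Q}\,w\bigl(z^{-1}(\ell_1),\dots,z^{-1}(\ell_r)\bigr).$$

\begin{proposition}\label{proposition sum over weights}
Fix a monomial in the formal variables. Suppose that the coefficients of the source which contribute to it have degrees in $x$ bounded independently of $r$.
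Then, for large $r$, the identity
$$I^m_{r,d}=(-1)^{(r-1)d}\,\frac{\kappa_r}{r^2}\sum_{\ell\in\Lambda_m}e^{-2\pi\ii d\,\ell_1}\,\cW_\ell$$
holds for the coefficient of this monomial, and the sum converges absolutely.
\end{proposition}

\begin{proof}
Differentiating Theorem \ref{theorem Witten} with respect to $S$ shows that an extra factor $\sfp(f\omega)$ in the integral inserts $\sum_jf(x_j)$ in each term.
So the denominator in Definition \ref{definition integrals} becomes $\sum_jz(x_j)-m+r^2/2$.

Consider the term indexed by $(n_j)$, and let $\ell\in\Lambda_m$ be the corresponding element.
We have $x_j-x_k=(\ell_j-\ell_k)/\nabla z(x_j,x_k)$.
Apart from the exponential phase and a power of $ru-m+r^2/2$, the coefficient of our monomial is therefore $D(\ell)^{-2\gb}$ times a polynomial in $\ell$ and $u$.
The degree of this polynomial is bounded independently of $r$.
By Lemma \ref{lemma tail} the sum converges absolutely for large $r$, and we may take the residue term by term.

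Write $x_j=z^{-1}(\ell_j+\nu)$.
The equation $\sum x_j=ru$ is a formal change of variable between $\nu$ and $u-\frac mr+\frac r2$, which is the identity when the source is zero.
It satisfies
$$r\,du=\sum_j\frac{d\nu}{z'(x_j)}\,.$$
The denominator equals $r\nu$. So, up to the factor $(-1)^{(r-1)d}\kappa_re^{-Q}$, the term contributes
$$\res_{\nu=0}\ \frac{e^{-2\pi\ii d(\ell_1+\nu)}\,w(\mathbf x)}{r^2\nu}\,d\nu\,.$$
This is the stated formula.
\end{proof}

From now on, identities involving $I^m_{r,d}$ are meant in the sense of this proposition: each coefficient is considered for $r$ large.
Both $w$ and $Q$ depend on $\Sigma$ and $S$ only through $G$. Hence
\begin{equation}\label{eq odd sheaf}
I^m_{r,d}(T,\Sigma,S)=I^m_{r,d}(T,0,G)\,.
\end{equation}

\section{Virasoro Constraints in the two theories}\label{section virasoro}

We first check that the odd variables enter Gromov--Witten theory in the same way.

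\begin{lemma}\label{lemma odd GW}
We have $\hZ_m(T,\Sigma,S)=\hZ_m(T,0,G)$.
\end{lemma}

\begin{proof}
Put $v=x^{k+1}$.
In the coordinates \eqref{eq GW source}, Theorem \ref{theorem OP}(3) says that $\hZ_m$ is annihilated by the vector field
$$\delta T=0,\qquad\delta\Sigma=-vz'\epsilon,\qquad\delta S=v\int_C\epsilon\,\Sigma\,.$$
The last term of the operator is accounted for by $\p_c\hZ_m=t_0\hZ_m$.
This vector field fixes $T$ and $G$.
In the coordinates $(T,\Sigma,G)$ it is the derivative with respect to $\Sigma$ in the direction $-vz'\epsilon$.
Since $z'$ is invertible and $v$ is any monomial, $\hZ_m$ is independent of $\Sigma$ in these coordinates.
\end{proof}

For the rest of this section we take $\Sigma=0$, so that $G=S$.
For $v\in\C[x]$ define
\begin{align}
\cL_v&=\p^T_{v(T'-1)}+\p^S_{vS'-2\gb\,v\,\nabla T(x,0)}-\gb\,\p^{S,S}_{\nabla v}+(vSz')(0),\label{eq L infinity}\\
\cL^{(r)}_v&=\p^T_{v(T'-1)}+\p^S_{vS'-2\gb\,v\,(\nabla T(x,0)-\nabla T(x,-r))}-\gb\,\p^{S,S}_{\nabla v}+[vSz']\,.\label{eq L finite}
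\end{align}

\begin{proposition}\label{proposition GW constraints}
We have $\cL_v\hZ_m=0$ for all $v\in\C[x]$.
\end{proposition}

\begin{proof}
Let $v=x^{k+1}$. We show that $\cL_v\hZ_m=e^{ct_0}L^{\rm GW}_kZ_m$.

Put $\widetilde T=T-x$ and $S_0=\sum_l s_lx^{l+1}/(l+1)!$.
The first order part of $L_k^{\rm GW}$ is a vector field which moves $T$ by $v\widetilde T'$.
For $k+l\geqslant1$ we have
$$\frac{(l)'_{k+1}}{(k+l)!}=\frac{1+l(H_{k+l}-H_l)}{l!}\,.$$
Hence this vector field moves $S_0$ by the terms of positive degree in
$$vS_0'-2\gb\bigl(x^k\widetilde T+\sfH(v\widetilde T')-v(\sfH\widetilde T)'\bigr).$$
It follows that it moves $S=c+S_0+2\gb\,\sfH T$ by the terms of positive degree in
\begin{equation}\label{eq move S}
vS'-2\gb\,x^kT=vS'-2\gb\,v\,\nabla T(x,0)-2\gb\,t_0x^k.
\end{equation}

On $\hZ_m$ we have $\p^S_1=t_0$ and $\p^S_{x^a}=a!\,\p_{s_{a-1}}$ for $a\geqslant1$. Also $\nabla v=\sum_{a+b=k}x^ay^b$.
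The terms with $a,b\geqslant1$ give the second order part of $L^{\rm GW}_k$.
The remaining terms are matched as follows.
\begin{itemize}
\item If $k\geqslant1$, the terms with $a=0$ or $b=0$ give $-2\gb\,t_0\p^S_{x^k}$, which is the last term of \eqref{eq move S}.
\item If $k=0$, the term $a=b=0$ gives $-\gb\,t_0^2$.
\item If $k=-1$, the constant term of $S'-2\gb\,\nabla T(x,0)$ is $s_0$, which gives $t_0s_0$. Differentiating $e^{ct_0}$ by $\p^T_{T'-1}$ gives $-c\,z'(0)$, which cancels the last term of \eqref{eq L infinity}.
\end{itemize}
The proposition now follows from Theorem \ref{theorem OP}(2).
\end{proof}

The next identity is exact in every rank.
It is the reason for the term $\J T$ in $\Xi$ and for the choice of $Q$.

\begin{proposition}\label{proposition finite constraints}
For all $\ell\in\Lambda_m$ and $v\in\C[x]$ we have $\cL^{(r)}_v\cW_\ell=0$.
Consequently $\cL^{(r)}_vI^m_{r,d}=0$.
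\end{proposition}

\begin{proof}
Put $x_j=z^{-1}(\ell_j)$, and define linear functionals on polynomials by
$$\mu(f)=\sum_jf(x_j),\qquad\mu_0(f)=\int_{-r}^0fz'\,dx,\qquad\tilde\mu=\mu-\mu_0\,.$$
They do not depend on $S$, and $\p^S_f\cW_\ell=\tilde\mu(f)\,\cW_\ell$.
Set
$$\delta=\p^T_{v(T'-1)}+\p^S_{vS'},\qquad B(x)=\nabla z(x,0)-\nabla z(x,-r)\,.$$
Since $\nabla z=1-\nabla T$, we have to prove that
\begin{equation}\label{eq to prove}
\delta\log\cW_\ell=\gb\,(\tilde\mu\otimes\tilde\mu)(\nabla v)-2\gb\,\tilde\mu(vB)-[vSz']\,.
\end{equation}

We have $\delta z=vz'$. The equation $z(x_j)=\ell_j$ gives $\delta x_j=-v(x_j)$.
Hence $\delta\bigl(S(x_j)\bigr)=0$ and $\delta\log z'(x_j)=v'(x_j)$, so that
\begin{equation}\label{eq sheaf virasoro}
\delta\log\Bigl(\prod_{j<k}(x_j-x_k)^{-2\gb}\prod_jz'(x_j)^{\gb}e^{S(x_j)}\Bigr)=\gb\,(\mu\otimes\mu)(\nabla v)\,.
\end{equation}

Next we treat the term $\J T=r-\J z$.
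The Leibniz rule for divided differences gives
$$\nabla(vz')=z'(y)\,\nabla v+v(x)\,(\p_x+\p_y)\nabla z\,.$$
Integrating over $y\in[-r,0]$, we get
\begin{equation}\label{eq commutator}
\J(vz')-v\,(\J z)'=\int_{-r}^0\nabla v(x,y)\,z'(y)\,dy+vB\,.
\end{equation}
The value of the left side at $x_j$ is $\delta\bigl(\J z(x_j)\bigr)$. Therefore
\begin{equation}\label{eq counterterm}
\delta\Bigl(2\gb\sum_j\J T(x_j)\Bigr)=-2\gb\,(\mu\otimes\mu_0)(\nabla v)-2\gb\,\mu(vB)\,.
\end{equation}

It remains to vary $Q$. For its first term,
$$\delta\int_{-r}^0Sz'\,dx=\int_{-r}^0(vSz')'\,dx=[vSz']\,.$$
For the second term put $f=vz'$ and use the identity
$$\nabla z\,\nabla f=z'(y)\,\nabla f+f'(y)\,\nabla z+\p_y\bigl((f(x)-f(y))\,\nabla z\bigr).$$
Integrate it over the square $[-r,0]^2$. This gives
\begin{align*}
\iint\nabla z\,\nabla f&=\int z'\,\J f+\int f'\,\J z+\int fB-[f\,\J z]\\
&=\mu_0\bigl(\J f-v(\J z)'\bigr)+\mu_0(vB)\\
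&=(\mu_0\otimes\mu_0)(\nabla v)+2\mu_0(vB)\,,
\end{align*}
where we integrated by parts and then used \eqref{eq commutator}. Thus
\begin{equation}\label{eq vary Q}
-\delta Q=\gb\,(\mu_0\otimes\mu_0)(\nabla v)+2\gb\,\mu_0(vB)-[vSz']\,.
\end{equation}
The sum of \eqref{eq sheaf virasoro}, \eqref{eq counterterm} and \eqref{eq vary Q} is \eqref{eq to prove}.
The last assertion follows from Proposition \ref{proposition sum over weights}.
\end{proof}

\begin{remark}
For $v=x^{k+1}$, the sheaf-theoretic Virasoro operator of \cite{BLM24} on a curve is
$$R_k-\gb\sum_{a+b=k}\sfp(x^a\omega)\,\sfp(x^b\omega)\,.$$
The derivation $R_k$ sends $\sfp(f\omega)$ to $\sfp(vf'\omega)$ and $\sfp(\p^{-1}f)$ to $\sfp(\p^{-1}(vf'))$.
The operator for Quot schemes in \cite{Ras26} has an additional linear term, which comes from the fixed bundle.
Equation \eqref{eq sheaf virasoro} is the constraint given by the displayed operator, written for one term of Witten's formula.
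So $\cL^{(r)}_v$ is the sheaf-theoretic Virasoro operator, after the linear change of variable $S\mapsto S+2\gb\,\J T$ and conjugation by $e^{Q}$.
The dilaton shift, which is the term $-1$ in $T'-1$, comes from the factor $\exp(-\pi\ii\,\sfp(x^2))$ in the integrand.
\end{remark}

\section{Intersection numbers in large rank}\label{section limit}

We need a class of polynomials, depending on $r$, which stay bounded near both ends of $[-r,0]$.

\begin{definition}
Let $\cR\subset\C[1/r][x]$ be the $\C[1/r]$-subalgebra generated by $x/r$ and $\eta=x+x^2/r$.
\end{definition}

The reflection $x\mapsto-r-x$ fixes $\eta$ and sends $x/r$ to $-1-x/r$, so it preserves $\cR$.
We obtain two ring homomorphisms $\cR\to\C[x]$,
$$f_+(x)=\lim_{r\to\infty}f(x),\qquad f_-(x)=\lim_{r\to\infty}f(-r-x)\,.$$
For example, $\phi_k=(1+x/r)\,\eta^k/k!$ lies in $\cR$, and
\begin{equation}\label{eq phi limits}
(\phi_k)_+=x^k/k!\,,\qquad(\phi_k)_-=0\,.
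\end{equation}
We have $\nabla(x/r)=1/r$ and $\nabla\eta=1+x/r+y/r$.
By the Leibniz rule, every $f\in\cR$ satisfies $\nabla f\in\cR\otimes_{\C[1/r]}\cR$ and $f'\in\cR$.
Its values at $0$ and $-r$ lie in $\C[1/r]$.
So if $v$ and the coefficients of $T$ and $S$ lie in $\cR$, then all directions of differentiation in \eqref{eq L finite} have coefficients in $\cR$.

For a source with coefficients in $\cR$, define
$$\cF^m(T,\Sigma,S)=\hZ_m(T_+,\Sigma_+,S_+)\ \hZ_0(-T_-,\Sigma_-,S_-)\,.$$

\begin{lemma}\label{lemma limit operators}
Let $v\in\cR$. On functions of the two pairs $(T_+,S_+)$ and $(-T_-,S_-)$, we have
$$\cL^{(r)}_v=\cL_{v_+}\otimes1+1\otimes\cL_{-v_-}+O(1/r)\,.$$
In particular $\cL_v^{(r)}\cF^m=O(1/r)$ when $\Sigma=0$.
\end{lemma}

\begin{proof}
For $f\in\cR$ we have $(f')_\pm=\pm(f_\pm)'$.
The element $\nabla f$ has four limits, one for each choice of an end in each variable.
They are $\nabla f_+$ for the choice $(+,+)$ and $-\nabla f_-$ for the choice $(-,-)$.
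The two mixed limits vanish, since
$$\nabla f(x,-r-y)=\frac{f(x)-f(-r-y)}{x+y+r}=O(1/r)\,.$$
So at the end $0$ the term $\nabla T(x,-r)$ disappears from \eqref{eq L finite}, and we obtain \eqref{eq L infinity} for $v_+$.
Also, $\p^{S,S}_{\nabla v}$ does not couple the two ends.

At the end $-r$, put $T^*=-T_-$ and $v^*=-v_-$. Then
\begin{align*}
-\bigl(v(T'-1)\bigr)_-&=v^*\bigl((T^*)'-1\bigr),& (vS')_-&=v^*(S_-)',\\
\bigl(-v\,\nabla T(x,-r)\bigr)_-&=v^*\,\nabla T^*(x,0),&\bigl(v\,\nabla T(x,0)\bigr)_-&=0\,.
\end{align*}
The limit of $\nabla v$ at this end is $\nabla v^*$.
The limit of $-(vSz')(-r)$ is the value at $0$ of $v^*S_-\bigl(1-(T^*)'\bigr)$.
These are the terms of $\cL_{v^*}$ for the pair $(T^*,S_-)$.
The last assertion follows from Proposition \ref{proposition GW constraints}.
\end{proof}

\begin{theorem}\label{theorem two ends}
Let $(T,\Sigma,S)$ be a source with coefficients in $\cR$.
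\begin{enumerate}
\item Let $r$ range over the odd primes and let $c_d=(-1)^d-e^{\pi\ii d/r}$. For every $m\geqslant0$,
$$r^{2\gb m}\ \frac{\sum_{d=1}^{r-1}c_d\,I^m_{r,d}(T,\Sigma,S)}{\sum_{d=1}^{r-1}c_d\,I^0_{r,d}(0)}=\cF^m(T,\Sigma,S)+O(1/r)\,.$$
\item Let $r$ range over the positive integers. Uniformly in $d$ coprime to $r$,
$$\frac{I^0_{r,d}(T,\Sigma,S)}{I^0_{r,d}(0)}=\cF^0(T,\Sigma,S)+O(1/r)\,.$$
\end{enumerate}
The denominators are nonzero for large $r$.
\end{theorem}

\begin{proof}
The series $G$ has coefficients in $\cR$.
Its limits $G_+$ and $G_-$ are the series $G$ of the sources $(T_+,\Sigma_+,S_+)$ and $(-T_-,\Sigma_-,S_-)$.
By \eqref{eq odd sheaf} and Lemma \ref{lemma odd GW}, we may therefore assume $\Sigma=0$.

Let $F_r$ be the left side of (1) or (2), with $m=0$ in case (2).
It suffices to show that for all $v_1,\dots,v_a,f_1,\dots,f_b\in\cR$,
\begin{equation}\label{eq induction}
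\p^T_{v_1}\cdots\p^T_{v_a}\,\p^S_{f_1}\cdots\p^S_{f_b}\,(F_r-\cF^m)\big|_{T=S=0}=O(1/r)\,.
\end{equation}
We use induction on $a$.

\smallskip
\noindent\emph{The case $a=0$.}
When $T=0$, the term $\cW_\ell$ is a constant independent of $\ell$ and $m$ times
$$D(\ell)^{-2\gb}\exp\tilde\mu_\ell(S),\qquad\tilde\mu_\ell(f)=\sum_jf(\ell_j)-\int_{-r}^0f\,dx\,.$$
The product $r^{2\gb m}\prod_k|\tilde\mu_\ell(f_k)|$ is bounded by a fixed power of $r+\sum n_j$.
By Lemma \ref{lemma tail}, we can choose $N\geqslant m$ so that the elements which are not $N$-small contribute $O(1/r)$ to
\begin{equation}\label{eq stationary sum}
r^{2\gb m}\sum_{\ell\in\Lambda_m}\theta_\ell\,D(\ell)^{-2\gb}\prod_k\tilde\mu_\ell(f_k)\,,
\end{equation}
for any numbers $\theta_\ell$ with $|\theta_\ell|\leqslant1$.

For large $r$, the $N$-small elements are
$$\ell_j=\lambda_j-\bar\lambda_{r+1-j}-j+\tfrac12+\nu,\qquad\nu=\frac{m-|\lambda|+|\bar\lambda|}r\,.$$
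Here $(\lambda,\bar\lambda)$ ranges over a finite set of pairs of partitions which does not depend on $r$.
This set contains $(\lambda,\varnothing)$ for every partition $\lambda$ of $m$.
The Weyl dimension formula and the hook content formula give
\begin{equation}\label{eq dimension}
D(\ell)=r^{|\lambda|+|\bar\lambda|}\,\frac{\dim\lambda}{|\lambda|!}\,\frac{\dim\bar\lambda}{|\bar\lambda|!}\,\bigl(1+O(1/r)\bigr).
\end{equation}
For a polynomial $f$, the Euler--Maclaurin formula is the finite identity
$$\sum_{j=1}^rf\bigl(-j+\tfrac12+\nu\bigr)=\int_{-r}^0f\,dx+\sum_{k\geqslant0}\frac{B_{k+1}(\frac12+\nu)}{(k+1)!}\,[f^{(k)}]\,.$$
The Bernoulli polynomials satisfy $B_{k+1}(\frac12)/(k+1)=(1-2^{-k})\zeta(-k)$, and this number vanishes for even $k$.
Since $\nu=O(1/r)$, we conclude that for $f\in\cR$
\begin{equation}\label{eq edge values}
\tilde\mu_\ell(f)=\bp_\lambda(f_+)+\bp_{\bar\lambda}(f_-)+O(1/r)\,.
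\end{equation}

In case (1), Proposition \ref{proposition sum over weights} leads to \eqref{eq stationary sum} with
$$\theta_\ell=\frac1r\sum_{d=0}^{r-1}c_d\,e^{-2\pi\ii d\,\ell_1}.$$
We may include $d=0$ because $c_0=0$.
As $r$ is odd, $r\ell_1\in\frac12+\Z$.
So $\theta_\ell=1$ if $\ell_1\in\frac12+\Z$, and $\theta_\ell=-1$ if $\ell_1\in\frac1{2r}+\Z$, and $\theta_\ell=0$ otherwise.
For $N$-small $\ell$ and large $r$, this means that $\theta_\ell=1$ if $|\lambda|-|\bar\lambda|=m$, and $\theta_\ell=0$ otherwise.
By \eqref{eq dimension}, the remaining pairs with $\bar\lambda\neq\varnothing$ contribute $O(r^{-4\gb})$.
Hence \eqref{eq stationary sum} equals
\begin{equation}\label{eq stationary limit}
\sum_{|\lambda|=m}\Bigl(\frac{\dim\lambda}{m!}\Bigr)^{-2\gb}\prod_k\Bigl(\bp_\lambda\bigl((f_k)_+\bigr)+\bp_\varnothing\bigl((f_k)_-\bigr)\Bigr)+O(1/r)\,.
\end{equation}
Taking $m=b=0$ shows that the denominator of $F_r$, with the same normalization, is $1+O(1/r)$.

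In case (2) we take $\theta_\ell=(-1)^de^{-2\pi\ii d\ell_1}$.
It equals $1$ for $\lambda=\bar\lambda=\varnothing$, and all other $N$-small pairs contribute $O(r^{-2\gb})$.
So we again obtain \eqref{eq stationary limit}, with $m=0$ and uniformly in $d$.

By Theorem \ref{theorem OP}(1) and $\bp_\lambda(1)=0$, the main term of \eqref{eq stationary limit} is the value of $\p^S_{f_1}\cdots\p^S_{f_b}\cF^m$ at the origin.
This proves \eqref{eq induction} for $a=0$.

\smallskip
\noindent\emph{The inductive step.}
Let $v\in\cR$. By Proposition \ref{proposition finite constraints} and Lemma \ref{lemma limit operators},
$$\cL^{(r)}_v(F_r-\cF^m)=O(1/r)\,.$$
Apply $\p^T_{v_1}\cdots\p^T_{v_a}\p^S_{f_1}\cdots\p^S_{f_b}$ and set $T=S=0$.
The term $-\p^T_v$ of $\cL_v^{(r)}$ gives minus the left side of \eqref{eq induction}, with the $a+1$ directions $v,v_1,\dots,v_a$.
Every other term is an element of $\C[1/r]$ times a derivative of $F_r-\cF^m$ which has at most $a$ directions in $T$, and all of whose directions lie in $\cR$.
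For $\p^T_{vT'}$ this holds because one of the derivatives must act on the factor $T'$.
The number of these terms does not depend on $r$, and each is $O(1/r)$ by the inductive hypothesis.
This proves \eqref{eq induction} for $a+1$.
\end{proof}

\begin{theorem}\label{theorem correspondence}
Let $I^m_{r,d}(\bt)$ be the series \eqref{eq intro integral}. For every $m\geqslant0$, as $r\to\infty$ through the odd primes,
$$r^{(2g-2)m}\ \frac{\sum_{d=1}^{r-1}c_d\,I^m_{r,d}(\bt)}{\sum_{d=1}^{r-1}c_d\,I^0_{r,d}(0)}=Z_m(\bt)+O(1/r)\,.$$
Moreover $I^0_{r,d}(\bt)/I^0_{r,d}(0)=Z_0(\bt)+O(1/r)$, uniformly over all coprime pairs $(r,d)$ with $r$ large.
\end{theorem}

\begin{proof}
Apply Theorem \ref{theorem two ends} to the source \eqref{eq special source}.
By \eqref{eq phi limits}, its limit at the end $0$ is the source \eqref{eq GW source} with $c=0$, and its limit at the end $-r$ is zero.
Hence $\cF^m=Z_m(\bt)\,Z_0(0)=Z_m(\bt)$.
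\end{proof}

\begin{corollary}\label{corollary hodge}
Let $n\geqslant3$, and let $r\to\infty$ with $d$ coprime to $r$. At $\bt=0$,
\begin{align*}
\p_{s_{k_1}}\p_{t_{k_2}}\cdots\p_{t_{k_n}}\log I^0_{r,d}&\ \longrightarrow\ \sum_{p\geqslant0}(-1)^p\int_{\overline{\mathcal M}_{p,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,\lambda_p\,,\\
\p_{t_{k_1}}\p_{t_{k_2}}\cdots\p_{t_{k_n}}\log I^0_{r,d}&\ \longrightarrow\ (2g-2)\sum_{p\geqslant1}(-1)^p\int_{\overline{\mathcal M}_{p,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,\lambda_{p-1}\,.
\end{align*}
Here $\psi_j$ are the cotangent line classes and $\lambda_j$ are the Chern classes of the Hodge bundle.
The left sides do not change if the factor $e^{-Q_r}$ is omitted.
\end{corollary}

\begin{proof}
The series $\log Z_0$ generates the connected invariants of degree zero.
In domain genus $p$ the moduli space is $\overline{\mathcal M}_{p,n}\times C$, and its virtual class is Poincar\'e dual to
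$(-1)^p\bigl(\lambda_p+(2g-2)\,\omega\,\lambda_{p-1}\bigr)$; see \cite{GP98}.
The limits now follow from Theorem \ref{theorem correspondence}.
The last assertion holds because $Q_r$ has degree two.
\end{proof}

\begin{example}
We follow the descendent $\tau_3(1)$ through the limit.
By \eqref{eq special source}, $\p_{t_3}=\p^T_{\phi_3}+2\gb H_3\,\p^S_{\phi_3}$.
At the origin, Proposition \ref{proposition finite constraints} replaces $\p^T_{\phi_3}$ by $-\gb\,\p^{S,S}_{\nabla\phi_3}$.
The limit of $\nabla\phi_3$ at the end $0$ is $(x^2+xy+y^2)/6$, and its other three limits vanish.
So \eqref{eq stationary limit} gives
$$\langle\tau_3(1)\rangle^\bullet_m=(g-1)\sum_{|\lambda|=m}\Bigl(\frac{\dim\lambda}{m!}\Bigr)^{2-2g}\Bigl(\frac{11}{18}\,\bp_\lambda(x^3)-\frac16\,\bp_\lambda(x)^2\Bigr).$$
This is the value obtained from $L_2^{\rm GW}Z_m=0$ at $\bt=0$.
\end{example}

\begin{thebibliography}{MOOP22}

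\bibitem[BLM24]{BLM24} A. Bojko, W. Lim and M. Moreira, \emph{Virasoro constraints for moduli of sheaves and vertex algebras}, Invent. Math. \textbf{236} (2024); arXiv:2210.05266.

\bibitem[Bu23]{Bu23} C. Bu, \emph{Counting sheaves on curves}, Adv. Math. \textbf{434} (2023).

\bibitem[CMR97]{CMR97} S. Cordes, G. Moore and S. Ramgoolam, \emph{Large $N$ 2D Yang--Mills theory and topological string theory}, Comm. Math. Phys. \textbf{185} (1997).

\bibitem[EHX97]{EHX97} T. Eguchi, K. Hori and C.-S. Xiong, \emph{Quantum cohomology and Virasoro algebra}, Phys. Lett. B \textbf{402} (1997).

\bibitem[EY94]{EY94} T. Eguchi and S.-K. Yang, \emph{The topological $CP^1$ model and the large-$N$ matrix integral}, Modern Phys. Lett. A \textbf{9} (1994).

\bibitem[GP98]{GP98} E. Getzler and R. Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B \textbf{530} (1998).

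\bibitem[GT93]{GT93} D. Gross and W. Taylor, \emph{Two-dimensional QCD is a string theory}, Nuclear Phys. B \textbf{400} (1993).

\bibitem[GLM12]{GLM12} R. Guralnick, M. Larsen and C. Manack, \emph{Low degree representations of simple Lie groups}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[JK98]{JK98} L. Jeffrey and F. Kirwan, \emph{Intersection theory on moduli spaces of holomorphic bundles of arbitrary rank on a Riemann surface}, Ann. of Math. \textbf{148} (1998).

\bibitem[Joy21]{Joy21} D. Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem[Lem22]{Lem22} T. Lemoine, \emph{Large $N$ behaviour of the two-dimensional Yang--Mills partition function}, Combin. Probab. Comput. \textbf{31} (2022).

\bibitem[Mag22]{Mag22} M. Magee, \emph{Random unitary representations of surface groups I: asymptotic expansions}, Comm. Math. Phys. \textbf{391} (2022).

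\bibitem[Mei05]{Mei05} E. Meinrenken, \emph{Witten's formulas for intersection pairings on moduli spaces of flat $G$-bundles}, Adv. Math. \textbf{197} (2005).

\bibitem[MOOP22]{MOOP22} M. Moreira, A. Oblomkov, A. Okounkov and R. Pandharipande, \emph{Virasoro constraints for stable pairs on toric threefolds}, Forum Math. Pi \textbf{10} (2022); arXiv:2008.12514.

\bibitem[Nek09]{Nek09} N. Nekrasov, \emph{Two-dimensional topological strings revisited}, Lett. Math. Phys. \textbf{88} (2009).

\bibitem[OP06a]{OP06a} A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. \textbf{163} (2006).

\bibitem[OP06b]{OP06b} A. Okounkov and R. Pandharipande, \emph{Virasoro constraints for target curves}, Invent. Math. \textbf{163} (2006).

\bibitem[Ras26]{Ras26} P. Rasul, \emph{Joyce's invariant and Virasoro constraints for Quot schemes on curves}, arXiv:2608.04795.

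\bibitem[TW09]{TW09} C. Teleman and C. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. \textbf{170} (2009).

\bibitem[Wit92]{Wit92} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. \textbf{9} (1992).

\end{thebibliography}

\end{document}
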